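\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FO}{\mathrm{FO}}
\newcommand{\pFO}{\FO^{\mathrm{pref}}[\lesssim]}
\newcommand{\Proc}{\mathbb{P}}
\newcommand{\dw}{\mathfrak{w}}
\newcommand{\last}{\operatorname{last}}

\title{A short proof that prefix first-order synthesis\\ on data words is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grange and Lehaut proved that one can decide whether a specification in prefix first-order logic on data words is realizable for some number of System and Environment processes. We give a short, self-contained proof. A winning strategy is summarized by a finite table with one column per System process. Bounding the number of these processes, the hardest step of the original argument, then comes down to deleting columns. An appendix adapts the method to the logic without the prefix restriction, for which they conjectured decidability.
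\end{abstract}

\section{Introduction}

A distributed protocol is usually written before anyone knows how many agents will run it, and it has to cope with inputs that it does not control. Reactive synthesis aims at deriving such programs from their specifications. Over a finite alphabet, the problem was posed by Church~\cite{Church} and solved by B\"uchi and Landweber~\cite{BL}, as a game between System and Environment. With unboundedly many agents, executions are better described by data words~\cite{BMSSD}, in which every action carries the name of the process that performs it.

B\'erard, Bollig, Lehaut and Sznajder~\cite{BBLS} studied synthesis from first-order specifications in this setting. For the logic $\FO[\sim]$, which can test whether two actions come from the same process, they obtained decidability when Environment has access to a fixed number of processes. Grange and Lehaut~\cite{GL23} lifted that bound when the players share no process, and showed that access to the global order of actions leads to undecidability. In~\cite{GL24} they considered the order $\lesssim$ inside each process. They proved decidability for the fragment $\pFO$, called prefix first-order logic, and conjectured it for all of $\FO[\lesssim]$.

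Theirs is the only earlier proof we know of. It develops the theory of prefix types, passes through three auxiliary games, and bounds the number of processes first for Environment and then for System. The second bound is the difficult one. It simulates a strategy with one process fewer, tracking a missing ``ghost'' process of changing identity by means of six invariants.

We keep the plan of two successive bounds, but apply it to a static object. Once the number of its processes is fixed, Environment has only finitely many ways to behave, as far as the specification can tell. A winning strategy therefore amounts to a finite \emph{table}, with a row for each behavior and a column for each System process. Each row needs only boundedly many columns as witnesses, and the remaining columns can be deleted. We obtain tables directly from the synthesis game, with no intermediate game. We also replace the prefix type of a word by the set of ordinary first-order types of its extensions, whose required properties are immediate.

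Several ingredients come from earlier work, although we prove them all. The bound for Environment is the argument of \cite[Lemma~1]{GL23} and \cite[Section~4.1]{GL24}, and Lemma~\ref{lem:count} is our version of the counting lemma of~\cite{GL24}. Our sets of types are principal right ideals in the sense of Green~\cite{Green}. The link between prefix types and mutual reachability of first-order types is already made in the appendix of~\cite{GL24}. Keeping a few witnesses is the classical small-model argument for monadic logic. Finally, tables resemble the monotone maps between labeled forests that describe continuous reductions in Selivanov's extension~\cite{Selivanov} of the Wagner hierarchy~\cite{Wagner}.

Section~\ref{sec:logic} deals with the logic, and Section~\ref{sec:tables} turns strategies into tables. Decidability is proved in Section~\ref{sec:cutoffs}, and Section~\ref{sec:conclusion} concludes. The appendix, which the main proof does not use, settles the conjecture on $\FO[\lesssim]$.

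\section{Prefix first-order logic}\label{sec:logic}

\subsection{Data words}

Throughout, $X$ stands for one of the players, System ($S$) or Environment ($E$). Player $X$ owns a finite alphabet $\Sigma_X$ of actions and a finite set $\Proc_X$ of processes, numbered from $1$ to $n_X$. The players share no action and no process. A \emph{data word} $\dw$ is a finite or infinite word over $(\Sigma_S\times\Proc_S)\cup(\Sigma_E\times\Proc_E)$. The \emph{class} of a process is the possibly empty word of actions that it performs in $\dw$.

As a logical structure, $\dw$ has an element for each position and for each process. The unary predicates $\Proc_S$ and $\Proc_E$ mark the processes of each player, and a unary predicate $a$ marks the positions with action $a$. We write $\Proc(x)$ for $\Proc_S(x)\lor\Proc_E(x)$. The equivalence $\sim$ groups each process with its positions. We have $x\lesssim y$ when $x$ and $y$ are positions of the same process and $x$ comes strictly before $y$.

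\subsection{The logic}

Formulas of $\pFO$ are built from the atoms $x=y$, $x\sim y$, $x\lesssim y$, $a(x)$, $\Proc_S(x)$ and $\Proc_E(x)$, using Boolean connectives and three guarded quantifiers:
\[
\begin{array}{ll}
\text{process quantifier:} & \exists x\,\big(\Proc(x)\land\psi\big),\\[2pt]
\text{bounding quantifier:} & \exists x\,\big(\neg\Proc(x)\land\bigwedge_{y\in B}x\not\sim y\land\psi\big),\\[2pt]
\text{prefix quantifier:} & \exists x\,\big(x\lesssim y\land\psi\big)\quad\text{for some } y\in B.
\end{array}
\]
Here $x$ is a fresh variable, and $B$ is the set of variables bound by the enclosing bounding quantifiers. Thus, once a position of a class has been quantified, only earlier positions of that class remain accessible. The grammar of~\cite{GL24} also restricts which kinds of variables may appear in each atom. We do not need that restriction.

From now on, fix a sentence $\varphi$ of $\pFO$ of quantifier depth at most $k$, with $k\geq1$.

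\subsection{Futures and their properties}

For finite words $u,v\in\Sigma_X^*$, write $u\equiv v$ if they satisfy the same sentences of ordinary first-order logic $\FO[<]$ of depth at most $k$. The equivalence class $[u]$ is the \emph{type} of $u$. The only outside facts we need are the following textbook ones~\cite{Libkin,Thomas}: $u\equiv v$ if and only if Duplicator wins the $k$-round Ehrenfeucht--Fra\"iss\'e game on $u$ and $v$, and $\equiv$ is a congruence of finite index for concatenation. In particular $\equiv$ is decidable, and a breadth-first search from the empty word $\varepsilon$ finds a representative of every type.

The \emph{future} of $u\in\Sigma_X^*$ is the set
\[
F(u)=\{[uz] : z\in\Sigma_X^*\},
\]
which depends only on $[u]$. Let $Q_X$ be the set of futures of words in $\Sigma_X^*$, and put $q\leq q'$ when $q\supseteq q'$. This is a computable finite partial order with least element $\bot=F(\varepsilon)$.

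\begin{lemma}\label{lem:future}
Let $u\in\Sigma_X^*$ and $q\in Q_X$. Then $F(u)\leq q$ if and only if $F(uz)=q$ for some $z\in\Sigma_X^*$.
\end{lemma}

\begin{proof}
Clearly $F(uz)\subseteq F(u)$. Conversely, let $q=F(v)\subseteq F(u)$. Then $[v]\in F(u)$, so $v\equiv uz$ for some $z$, and $F(uz)=q$.
\end{proof}

The futures of the finite prefixes of an infinite word $w$ are non-decreasing, hence eventually constant. We define $F(w)$ to be their final value.

A \emph{configuration} of player $X$ is a tuple over $Q_X$. Tuples of equal length are ordered entrywise. A data word has a System configuration $s\in Q_S^{n_S}$ and an Environment configuration $e\in Q_E^{n_E}$, which list the futures of its classes. All its sufficiently long prefixes have these same configurations.

Two configurations of the same player, possibly of different lengths, are \emph{similar} if every future occurs equally often in both, or at least $k$ times in both.

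\begin{lemma}\label{lem:count}
Two data words with similar System configurations and similar Environment configurations agree on $\varphi$.
\end{lemma}

\begin{proof}
Consider the $k$-round Ehrenfeucht--Fra\"iss\'e game on the two data words, with Spoiler restricted in the same way as the quantifiers. On either side, he may pick a process, or a position in a class where none has been picked yet (the \emph{bound} of that class), or a position that precedes the bound of its class. It is enough for Duplicator to maintain a partial isomorphism for the atoms of the logic. Indeed, guards are quantifier-free, so her answers then satisfy the same guards as Spoiler's moves, and the usual induction on subformulas applies.

Duplicator matches processes as the game proceeds. When Spoiler picks an unmatched process or one of its positions, she matches this process with an unmatched one on the other side that has the same owner and the same future. There is one by similarity, since fewer than $k$ pairs have been matched. She always answers a process by its partner.

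Suppose that Spoiler picks a bound in a class $w$, and let $w'$ be the class of the partner. Choose finite prefixes $u$ of $w$ and $v$ of $w'$ such that $u$ contains the bound and $F(u)=F(w)=F(w')=F(v)$. As $[v]\in F(u)$, we have $uz\equiv v$ for some $z$. Duplicator answers this move, and all later moves in $w$ and $w'$, by a winning strategy for the ordinary $k$-round game on $uz$ and $v$. Her first answer becomes the bound of $w'$, so the two bounds lie in $u$ and $v$. Spoiler's later moves precede the bounds, hence so do her answers, and no position of $z$ is ever used.

Actions, equality and order are thus preserved within matched classes. Elements belonging to different processes are related by neither $\sim$ nor $\lesssim$, so we have a partial isomorphism.
\end{proof}

Call a pair $(s,e)$ \emph{accepting} if the data words with configurations $s$ and $e$ satisfy $\varphi$. By Lemma~\ref{lem:count}, acceptance is unchanged when $s$ or $e$ is replaced by a similar configuration. It is also decidable: build one finite data word with these configurations from representatives, and evaluate $\varphi$ on it.

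\begin{example}\label{ex:running}
The running example of~\cite{GL24} has $\Sigma_S=\{a\}$ and $\Sigma_E=\{b\}$. Its sentence, of depth $3$, says that some class equals $a$ if and only if some class equals $b$. Over one letter, a future records the length of a word up to a threshold, here $7$. Both $Q_S$ and $Q_E$ are therefore the chain $0<1<\dots<7$. A pair $(s,e)$ is accepting when $1$ occurs in both tuples or in neither.
\end{example}

\section{Synthesis and tables}\label{sec:tables}

\subsection{The synthesis game}

A \emph{strategy} $\sigma$ for System maps each finite data word either to an element of $\Sigma_S\times\Proc_S$ or to $\varepsilon$, which means passing. A data word is \emph{compatible} with $\sigma$ if each of its System letters is the value of $\sigma$ on the prefix before it. Environment may thus act at any time. A finite data word is \emph{fair} if $\sigma$ passes on it. An infinite one is \emph{fair} if it contains infinitely many System actions, or if $\sigma$ passes on all but finitely many of its prefixes.

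The strategy is \emph{winning} if every compatible fair data word satisfies $\varphi$. A pair $(n_S,n_E)$ is \emph{winning} if System has a winning strategy with these numbers of processes. The \emph{existential synthesis problem} asks, given $\Sigma_S$, $\Sigma_E$ and $\varphi$, whether some pair is winning.

\subsection{Strategies as finite tables}

A \emph{scenario} for $n$ processes is a strictly increasing sequence $h=e_0e_1\cdots e_r$ in $Q_E^n$ that starts with $e_0=(\bot,\dots,\bot)$. We put $\last(h)=e_r$. The set $H_n$ of these scenarios is finite.

\begin{definition}
A \emph{table} for $(n_S,n_E)$ is a map $T\colon H_{n_E}\to Q_S^{n_S}$ such that
\begin{itemize}
\item[(T1)] $T(h)\leq T(h')$ whenever $h$ is a prefix of $h'$;
\item[(T2)] the pair $(T(h),\last(h))$ is accepting for every $h$.
\end{itemize}
\end{definition}

We picture $T$ as an array with rows $T(h)$ and one column per System process. Condition (T1) concerns each column separately, and (T2) each row separately.

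\begin{lemma}\label{lem:table}
A pair $(n_S,n_E)$ is winning if and only if it has a table.
\end{lemma}

\begin{proof}
Let $\sigma$ be a winning strategy and $\dw$ a finite compatible data word. Let System play alone from $\dw$, until $\sigma$ passes or else forever. The result is compatible and fair, so it satisfies $\varphi$. Cutting it late enough, we obtain a finite compatible extension $\dw^*$ of $\dw$, by System actions only, whose pair of configurations is accepting.

We define by induction a finite compatible data word $\dw_h$ with Environment configuration $\last(h)$. Put $\dw_{e_0}=\varepsilon^*$. For a scenario $he$, Lemma~\ref{lem:future} lets us append Environment actions to $\dw_h$ so as to get a data word $\dw$ with Environment configuration $e$. Put $\dw_{he}=\dw^*$. Let $T(h)$ be the System configuration of $\dw_h$. Then (T2) holds by construction, and (T1) holds because $\dw_{he}$ extends $\dw_h$.

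Conversely, let $T$ be a table. For a finite data word $\dw$, let $h(\dw)$ be the scenario that lists the Environment configurations of its prefixes, without repetitions. System aims at the target $T(h(\dw))$. If no System process has a future strictly below its entry in the target, then $\sigma$ passes. Otherwise, take the first such process and a shortest word that brings its future to that entry, which exists by Lemma~\ref{lem:future}. Ties are broken lexicographically. The strategy plays the first letter of this word on this process.

Along a compatible data word, the System configuration is always at most the target. This holds initially, it survives System actions by Lemma~\ref{lem:future}, and it survives Environment actions by (T1). From some point on, the scenario has a constant value $h$. Each later System action decreases the total length of the shortest words leading to $T(h)$, so there are finitely many such actions. After them the value of $\sigma$ is constant, and if the data word is fair this value is $\varepsilon$. The configurations of the data word are then $T(h)$ and $\last(h)$, so it satisfies $\varphi$ by (T2).
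\end{proof}

\section{Two cutoffs for the synthesis problem}\label{sec:cutoffs}

We can now prove the main result of~\cite{GL24}.

\begin{theorem}[Grange and Lehaut]\label{th:main}
For specifications in $\pFO$, the existential synthesis problem is decidable.
\end{theorem}

Section~\ref{sec:env} bounds the number of Environment processes, and with it the number of rows of a table. Section~\ref{sec:sys} bounds the number of columns in terms of the number of rows.

\subsection{Extra Environment processes can hide in a crowd}\label{sec:env}

An extra process goes unnoticed as long as it shares its future with $k$ others. It can achieve this without knowing how the others will move next.

\begin{lemma}\label{lem:crowd}
Let $Q$ be a finite partial order with least element $\bot$, let $t\geq1$ and let $n\geq t\,2^{|Q|}$. To every sequence $(\bot,\dots,\bot)=e_0\leq e_1\leq\dots\leq e_r$ in $Q^n$ one can assign a sequence $\bot=g_0\leq g_1\leq\dots\leq g_r$ in $Q$, such that $g_i$ occurs at least $t$ times in $e_i$ and depends only on $e_0,\dots,e_i$.
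\end{lemma}

\begin{proof}
List $Q$ as $q_0,q_1,\dots$ so that $q_a>q_b$ implies $a<b$. Call $q_b$ \emph{crowded} in a tuple if at least $t\,2^b$ entries are $\geq q_b$. Then $g_0=\bot$ is crowded in $e_0$, and whatever is crowded in $e_{i-1}$ is crowded in $e_i$. We may therefore let $g_i=q_b$ be the first element of the list that is $\geq g_{i-1}$ and crowded in $e_i$. No $q_a>q_b$ is crowded in $e_i$, so each such $q_a$ occurs fewer than $t\,2^a$ times. Hence $q_b$ occurs at least $t\,2^b-\sum_{a<b}t\,2^a=t$ times.
\end{proof}

Let $N=k\,2^{|Q_E|}$.

\begin{lemma}\label{lem:env}
If $(n_S,n_E)$ has a table and $n_E\geq N$, then $(n_S,N)$ has a table.
\end{lemma}

\begin{proof}
Given $h=e_0\cdots e_r\in H_N$, apply Lemma~\ref{lem:crowd} with $t=k$ and append $n_E-N$ copies of $g_i$ to each $e_i$. This gives a scenario $h^+\in H_{n_E}$. The map $h\mapsto h^+$ preserves the prefix order, and $\last(h^+)$ is similar to $\last(h)$. So if $T$ is a table for $(n_S,n_E)$, then $h\mapsto T(h^+)$ is a table for $(n_S,N)$.
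\end{proof}

\subsection{System needs only a few columns}\label{sec:sys}

\begin{lemma}\label{lem:sys}
If $(n_S,n_E)$ has a table, then $(m,n_E)$ has a table for some $m\leq k\,|Q_S|\,|H_{n_E}|$.
\end{lemma}

\begin{proof}
For each row and each $q\in Q_S$, mark $k$ of the columns in which this row has entry $q$, or all of them if there are fewer. Delete the columns that were never marked. Condition (T1) still holds. Each new row is similar to the old one, so (T2) holds as well.
\end{proof}

The bound has to depend on $n_E$. In Example~\ref{ex:running}, $T(h)=\last(h)$ is a table when $n_S=n_E$, whereas System loses when $n_S<n_E$, as shown in~\cite{GL24}.

\subsection{The decision procedure}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemmas~\ref{lem:table}, \ref{lem:env} and~\ref{lem:sys}, a winning pair exists if and only if there is a table for some pair with
\[
n_E\leq N\qquad\text{and}\qquad n_S\leq k\,|Q_S|\,|H_{n_E}|.
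\]
These bounds are computable. For each such pair, enumerate the finitely many maps $H_{n_E}\to Q_S^{n_S}$ and test (T1) and (T2).
\end{proof}

When a table is found, the proof of Lemma~\ref{lem:table} turns it into an explicit winning strategy.

\section{Conclusion}\label{sec:conclusion}

Once a strategy is written as a table, both cutoffs are restrictions of that table: the one for Environment selects rows, and the one for System selects columns. Fairness and asynchrony are dealt with only once, in Lemma~\ref{lem:table}. We have not tried to optimize the bounds.

The prefix restriction served to make the abstraction of a class grow monotonically and settle in finite time. Without it, scenarios must also record what Environment repeats forever. The appendix shows that this lengthens the proof of Lemma~\ref{lem:table}, but leaves the cutoffs essentially as they are.

\appendix

\section{Removing the prefix restriction}

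Let $\FO[\lesssim]$ be first-order logic over the same atoms, with unrestricted quantifiers. We prove the conjecture stated in the conclusion of~\cite{GL24}.

\begin{theorem}\label{th:full}
For specifications in $\FO[\lesssim]$, the existential synthesis problem is decidable.
\end{theorem}

Futures are replaced by loops of an automaton, compared by reachability and by inclusion as in~\cite{Wagner,Selivanov}. The strategy built from a table is a round-robin in the style of~\cite{Zielonka}. Fix a sentence $\varphi$ of $\FO[\lesssim]$ of depth at most $k$, with $k\geq1$.

\subsection{Loops}

The \emph{theory} of a finite or infinite word is the set of $\FO[<]$ sentences of depth at most $k$ that it satisfies. Up to equivalence, these sentences form a computable finite list. For each of them, one can compute a deterministic finite automaton for its finite models and a deterministic Muller automaton for its infinite models~\cite{McNaughton,Thomas}. Let $A_X$ be the reachable part of the product of all these automata over $\Sigma_X$, seen as a graph whose edges are the transitions. After a finite data word, each process \emph{sits} at the vertex reached by its class.

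A \emph{loop} is a nonempty strongly connected subgraph of $A_X$, possibly a single vertex with no edge. A \emph{component} is a maximal loop. The \emph{limit} of a finite word is the edgeless loop at the vertex it reaches. The limit of an infinite word is the loop of the vertices and edges that it visits infinitely often. The limit of a word determines its theory.

Configurations are now tuples of loops, and those of a data word list the limits of its classes. Inclusion and reachability between configurations are understood entrywise. Similarity and acceptance are defined as before.

Lemma~\ref{lem:count} still holds. Duplicator matches processes in the same way, and since matched classes have the same theory, she can follow a winning strategy for the ordinary game on the whole classes. Acceptance is still decidable. Indeed, every pair of configurations comes from a computable finite or ultimately periodic data word. With the processes fixed, this is a word over a finite alphabet and $\varphi$ translates into $\FO[<]$, so it can be evaluated by an automaton.

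\subsection{Tables}

A \emph{scenario} is now a sequence $e_0\cdots e_r$ of Environment configurations, where $e_0$ consists of copies of the initial component, and where for some $j\leq r$:
\begin{itemize}
\item each step with $i<j$ is an \emph{advance}: $e_{i+1}$ is a tuple of components, reachable from $e_i$ and different from it;
\item each step with $i\geq j$ is a \emph{shrink}: $e_{i+1}\subsetneq e_i$.
\end{itemize}
Again the set $H_n$ of scenarios for $n$ processes is finite. A \emph{table} maps scenarios to System configurations, subject to (T2) and to
\begin{itemize}
\item[(T1$'$)] $T(he)$ is reachable from $T(h)$ if the last step of $he$ is an advance, and $T(he)\subseteq T(h)$ if it is a shrink.
\end{itemize}

\begin{lemma}\label{lem:totable}
Every winning pair has a table.
\end{lemma}

\begin{proof}
Let $\sigma$ be winning. Let $\dw$ be a finite compatible data word after which each Environment process sits in its loop of $e$. An \emph{$e$-extension} of $\dw$ is a finite compatible extension, possibly $\dw$ itself, in which these processes go on using only edges of their loops in $e$. Let $K(\dw,e)$ list, for each System process, the graph of all vertices and edges that it visits from the end of $\dw$ on, in some $e$-extension. Replacing $\dw$ by an $e$-extension can only decrease these graphs. Hence $\dw$ has an $e$-extension $\dw^*$ that is \emph{$e$-stable}, in the sense that all its $e$-extensions give the same value $K=K(\dw^*,e)$.

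We claim that $K$ is a configuration and that $(K,e)$ is accepting. From $\dw^*$, take successive $e$-extensions so that every edge of every entry of $e$ and of $K$ is used infinitely often by the process concerned. This is possible for $e$ because loops are strongly connected, and for $K$ by stability. The resulting data word, which is $\dw^*$ if there are no such edges, is compatible and has configurations $K$ and $e$. It is also fair: if $K$ has an edge then System acts infinitely often, and otherwise $\sigma$ passes on all $e$-extensions of $\dw^*$. This proves the claim.

Let $\dw_{e_0}$ be an $e_0$-stable $e_0$-extension of $\varepsilon$. For a scenario $he$, append Environment actions to $\dw_h$ that lead each process into its loop of $e$, staying inside $\last(h)$ if the step is a shrink. Let $\dw_{he}$ be an $e$-stable $e$-extension of the result. Put $T(h)=K(\dw_h,\last(h))$, so that (T2) follows from the claim.

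The System processes sit in $T(h)$ after $\dw_h$, and in $T(he)$ after its extension $\dw_{he}$. This gives (T1$'$) for advances. For a shrink, every $e$-extension of $\dw_{he}$ is a $\last(h)$-extension of $\dw_h$, so $T(he)\subseteq T(h)$.
\end{proof}

\begin{lemma}\label{lem:fromtable}
Every pair that has a table is winning.
\end{lemma}

\begin{proof}
Let $T$ be a table. For each scenario $h$, with $e=\last(h)$, we define a routine $R(h)$. It is called only when the Environment processes sit in $e$. It is aborted, together with its subcalls, as soon as one of them takes an edge outside its loop in $e$, and it never ends otherwise.
\begin{enumerate}
\item Lead each System process into its loop of $T(h)$, staying inside $T(h')$ if $h=h'e$ ends with a shrink.
\item Repeat forever: lead each System process through all the edges of its loop of $T(h)$, without leaving it; then go through the configurations $e'\subsetneq e$ in a fixed order, and call $R(he')$ if the Environment processes currently sit in $e'$.
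\end{enumerate}
System starts with $R(e_0)$. The outermost call $R(h)$ is aborted exactly when an Environment process changes component. System then starts $R(he')$, where $e'$ is the new tuple of components. During any call $R(h)$, subcalls included, the System processes are first on their way to $T(h)$ and then stay inside it. By (T1$'$), and since every vertex is reachable initially, step~1 is therefore always feasible.

This program defines a strategy, with the convention that only actions take time. After each action of either player, the program carries out any abort and runs up to its next System action, which $\sigma$ proposes. If $T(h)$ has an edge, each iteration of step~2 contains a System action. If $e$ has an edge, each iteration makes a subcall, because the tuple of current vertices is among the $e'$, and a subcall ends only on an Environment action. If neither has an edge, step~2 has nothing to do and $\sigma$ passes.

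Consider a compatible fair data word. By fairness, no proposed action waits forever. Components change finitely often, so some call is never aborted. Take such a call $R(h)$ with $h$ longest, and let $e=\last(h)$. All its subcalls are aborted, so it completes step~1 and every iteration of step~2. The System configuration of the data word is thus $T(h)$.

The Environment configuration is some $e'\subseteq e$. Suppose that $e'\neq e$. Then $e$ has an edge, so iterations begin arbitrarily late. One that begins after Environment has settled in $e'$ calls $R(he')$, and this call is never aborted, contrary to the choice of $h$. Hence $e'=e$, and the data word satisfies $\varphi$ by (T2).
\end{proof}

\subsection{The two cutoffs}

\begin{proof}[Proof of Theorem~\ref{th:full}]
Let $Q_X$ now denote the set of loops of $A_X$. Lemma~\ref{lem:sys} holds with the same proof, since (T1$'$) concerns each column separately.

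Lemma~\ref{lem:env} holds with $N=t\,2^{|Q_E|}$, where $t=k\,2^{|Q_E|}$. Indeed, let $h=e_0\cdots e_r\in H_N$ advance up to $e_j$ and shrink afterwards. Apply Lemma~\ref{lem:crowd} with threshold $t$ to $e_0,\dots,e_j$, over the components ordered by reachability. This gives components $g_0,\dots,g_j$, and at least $t$ processes have entry $g_j$ in $e_j$. Restrict $e_j,\dots,e_r$ to these processes, and apply Lemma~\ref{lem:crowd} with threshold $k$, over the loops contained in $g_j$ ordered by reverse inclusion. This gives loops $g_j\supseteq\dots\supseteq g_r$.

Each $g_i$ occurs at least $k$ times in $e_i$ and depends only on $e_0,\dots,e_i$. Appending $n_E-N$ copies of $g_i$ to each $e_i$ yields a scenario $h^+\in H_{n_E}$, in which advances remain advances and shrinks remain shrinks. As before, if $T$ is a table for $(n_S,n_E)$, then $h\mapsto T(h^+)$ is a table for $(n_S,N)$.

By Lemmas~\ref{lem:totable} and~\ref{lem:fromtable}, the finite search in the proof of Theorem~\ref{th:main}, with (T1$'$) in place of (T1), decides whether a winning pair exists.
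\end{proof}

\end{document}
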